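\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newtheorem{example}[thm]{Example}
\newenvironment{ex}{\begin{example}\rm}{\end{example}}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\title[Local relations and complete invariants]{Local relations and
complete graph invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05C31, 05C60, 05E05}
\keywords{complete invariant, quasi-symmetric function, $B$-polynomial,
graph homomorphism, hereditary class}

\begin{abstract}
We prove that a graph invariant satisfying any nontrivial local linear
relation is constant on arbitrarily large families of non-isomorphic
connected graphs.
It follows that the quasi-symmetric $B$-polynomial does not distinguish
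the orientations of a graph, which answers a question of Awan and Bernardi.
This holds even for acyclic orientations of bipartite graphs of large girth.
We also show that counting homomorphisms into a proper hereditary class never
determines all graphs, and that it determines all bipartite graphs exactly
when the class has unbounded VC-dimension.
\end{abstract}

\maketitle

Stanley~\cite{Stanley} introduced the chromatic symmetric function of a
graph, and Shareshian and Wachs~\cite{SW} and Ellzey~\cite{Ellzey} refined it
to a quasi-symmetric function recording the ascents of a coloring along an
orientation.
Awan and Bernardi~\cite{AB} define a stronger invariant, the quasi-symmetric
$B$-polynomial, which enumerates all colorings by both ascents and descents.
They ask whether it distinguishes the non-isomorphic orientations of every
graph~\cite[Question 10.7(i)]{AB}.
Positive results are known for rooted trees~\cite{HT} and for certain
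oriented caterpillars~\cite{NS}.

An invariant is {\em complete} if it determines every graph up to
isomorphism.
The numbers $\hom(H,G)$, for all $H$, form a complete invariant of
$G$~\cite{Lovasz}, and so do the numbers $\hom(G,H)$~\cite{CV}.
Dvo\v{r}\'ak~\cite{Dvorak} shows that $2$-degenerate graphs $H$ suffice in the
first case.
Restrictions of the second family are studied in~\cite{GGN,AKW}.
For weaker invariants, equalities have been found by combining a symmetry
with an identity special to the invariant.
Tutte~\cite{Tutte} does this by reflecting the rotors of~\cite{BSST}, and
there are such constructions for the chromatic and Tutte symmetric
functions in~\cite{OS,ACSZ}.

We show that {\em every} local linear identity produces equalities.
The proof uses a rotor whose symmetry is an alternating group, so that the
effect of reflecting it is an alternating multilinear function of the graphs
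attached to it.
A dimension count in the algebra of quasi-symmetric functions then gives a
negative answer to the question of Awan and Bernardi.
For homomorphism generating functions we prove a converse, and so determine
the targets for which they are complete.
In contrast to Dvo\v{r}\'ak's theorem, no proper hereditary class of targets
suffices.
We conclude with applications to Kneser chromatic functions, strongly
polynomial sequences, and graph polynomials definable in monadic
second-order logic.\bigskip

\noindent{\bf 1. Local relations. }
Graphs are finite and simple unless we say otherwise, and an
{\em oriented graph} is an orientation of a graph.
The definitions and results of this section apply equally to graphs and to
oriented graphs.

Let $k\geq 1$ and write $[k]:=\{1,\ldots,k\}$.
A {\em $k$-labeled graph} is a graph with $k$ distinct vertices numbered
$1,\ldots,k$, its {\em terminals}, such that every component contains a
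terminal.
Isomorphisms of $k$-labeled graphs preserve the numbering.
A {\em context} is any graph with $k$ distinct, pairwise non-adjacent
vertices numbered $1,\ldots,k$.
Given a $k$-labeled graph $F$ and a context $C$, we form $F\cdot C$ from
their disjoint union by identifying vertices with the same number.

Let $f$ be an isomorphism invariant with values in a vector space over some
field.
A {\em local relation} for $f$ consists of pairwise non-isomorphic
$k$-labeled graphs $F_1,\ldots,F_N$, with $N\geq 2$, and scalars
$c_1,\ldots,c_N$, not all zero, such that
\begin{equation}\label{eq:relation}
\sum_{i=1}^N c_i\, f(F_i\cdot C)\ =\ 0
\qquad\mbox{for every context } C.
\end{equation}

\begin{ex}
Let $f$ be the chromatic symmetric function.
Write each graph on the terminals $1,2,3$ as its set of edges.
The triple-deletion identity of Orellana and Scott~\cite{OS} is the local
relation
$$
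\{12\}\ -\ \{12,13\}\ -\ \{12,23\}\ +\ \{12,13,23\}.
$$
\end{ex}

A {\em frame} is a graph $R$ with distinct, pairwise non-adjacent vertices
$t_{i,a}$, for $i\in[N]$ and $a\in[k]$, having the following property.
For every even permutation $\sigma$ of $[N]$, some automorphism of $R$ sends
$t_{i,a}$ to $t_{\sigma(i),a}$ for all $i$ and $a$.
The tuple $(t_{i,1},\ldots,t_{i,k})$ is the $i$th {\em slot}.
For $k$-labeled graphs $E_1,\ldots,E_N$, let $R[E_1,\ldots,E_N]$ be the result
of gluing $E_i$ to the $i$th slot, for each $i$.
Up to isomorphism, this is unchanged by even permutations of the $E_i$.

\begin{prop}\label{prop:switch}
Suppose that $f$ satisfies~{\rm(\ref{eq:relation})} and that $R$ is a frame.
Then
$$
f(R[F_1,F_2,F_3,\ldots,F_N])\ =\ f(R[F_2,F_1,F_3,\ldots,F_N]).
$$
\end{prop}

\noindent{\bf Proof. }
Set
$$
D(E_1,\ldots,E_N)\ :=\
f(R[E_1,E_2,\ldots,E_N])-f(R[E_2,E_1,\ldots,E_N]).
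$$
Suppose that two of the $E_i$ are equal.
Composing with the transposition of these two, we see that the sequences on
the right differ by an even permutation.
Hence $D(E_1,\ldots,E_N)=0$ in this case.

Choose $p$ with $c_p\neq 0$.
Filling all slots of $R$ but one gives a context.
We may therefore apply~(\ref{eq:relation}) to each of the two terms of $D$,
and obtain
$$
\sum_{i=1}^N c_i\, D(F_1,\ldots,F_{p-1},F_i,F_{p+1},\ldots,F_N)\ =\ 0.
$$
For $i\neq p$, the graph $F_i$ appears twice among the arguments of $D$.
What remains is $c_p\, D(F_1,\ldots,F_N)=0$.
\QED

The vanishing of alternating forms on dependent vectors is a familiar source
of identities for partition functions; see~\cite{DGLRS}.
In general such an identity has $N!$ terms.
The symmetry of a frame reduces it to two.\bigskip

\noindent{\bf 2. Frames that detect parity. }
We now build frames for which the two graphs in
Proposition~\ref{prop:switch} are not isomorphic.
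As in the construction of Cai, F\"urer, and Immerman~\cite{CFI}, they will
differ only by a parity.
Coding vertex types by pendant subgraphs is a device going back to
Frucht~\cite{Frucht}.

\begin{thm}\label{thm:main}
Let $f$ be an invariant of graphs, or of oriented graphs, which satisfies a
local relation on $F_1,\ldots,F_N$.
For all positive integers $m$ and $g$, there are $2^m$ pairwise
non-isomorphic connected (oriented) graphs on which $f$ takes the same value,
and which have the following properties.
\begin{enumerate}
\item[(a)] Every cycle of length less than $g$ lies in a copy of some $F_i$.
\item[(b)] They are bipartite, provided that the $F_i$ have proper
$2$-colorings which agree on the terminals.
\item[(c)] In the oriented case, they are orientations of a single graph, and
they are acyclic if all the $F_i$ are.
\end{enumerate}
\end{thm}

\noindent{\bf Proof. }
Fix an even integer $\ell\geq g$.
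Under the hypothesis of (b), let $A\subseteq[k]$ be the set of terminals
having the second color, and otherwise let $A=\emptyset$.

Take a vertex $o$ and, for each $b\in[m]$, a {\em block} of vertices
$$
s^b_i,\qquad t^b_{i,a},\qquad u^b_\pi,\qquad v^b_{\pi,i}
\qquad\quad (i\in[N],\ a\in[k],\ \pi\in{\mathcal S}_N).
$$
Call all of these vertices {\em principal}.
Join them by internally disjoint paths
\begin{equation}\label{eq:paths}
o\to s^b_i,\qquad s^b_i\to t^b_{i,a},\qquad
u^b_\pi\to v^b_{\pi,i},\qquad v^b_{\pi,i}\to s^b_{\pi(i)}.
\end{equation}
The paths $s^b_i\to t^b_{i,a}$ with $a\in A$ have length $\ell+1$, and all
others have length $\ell$.
The tuple $(t^b_{i,1},\ldots,t^b_{i,k})$ is the $i$th slot of block $b$.
Choose $L$ so that, however the slots are filled with graphs from among
$F_1,\ldots,F_N$, every vertex has degree at most $L-2$.

The {\em types} of $o$, $s^b_i$, $t^b_{i,a}$, $u^b_\pi$, and $v^b_{\pi,i}$ are
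the symbols $o$, $(s,b)$, $(t,b,a)$, $(u,b)$, and $(v,b,i)$.
Number the types $1,2,\ldots$, and attach $jL$ new leaves to each principal
vertex of the $j$th type.
Call the resulting graph $R_0$.
For each $b$, every $\sigma\in{\mathcal S}_N$ gives an automorphism of $R_0$
which fixes $o$ and the other blocks, and which acts on block $b$ by
\begin{equation}\label{eq:action}
s^b_i\mapsto s^b_{\sigma(i)},\quad\
t^b_{i,a}\mapsto t^b_{\sigma(i),a},\quad\
u^b_\pi\mapsto u^b_{\sigma\pi},\quad\
v^b_{\pi,i}\mapsto v^b_{\sigma\pi,i}.
\end{equation}

We obtain $R$ from $R_0$ by marking the vertices $u^b_\pi$ for which $\pi$ is
odd.
For graphs, attach one more leaf to each of them.
For oriented graphs, direct the paths as in~(\ref{eq:paths}), and direct the
edge at each new leaf towards that leaf, except at the vertices to be marked,
where we direct it away from the leaf.
In either case the automorphisms~(\ref{eq:action}) with $\sigma$ even are
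automorphisms of $R$.

Let $\alpha=(\alpha_1,\ldots,\alpha_m)$, where each $\alpha_b$ is either the
identity or the transposition $(1\,2)$.
Define $G_\alpha$ by gluing $F_{\alpha_b(i)}$ to the $i$th slot of block $b$,
for all $i$ and $b$.
If we fill the slots of all blocks but one, then we have a frame.
By Proposition~\ref{prop:switch}, changing one coordinate of $\alpha$ does
not change $f(G_\alpha)$.
Thus $f$ is constant on the $2^m$ graphs $G_\alpha$.

Suppose that $\theta:G_\alpha\to G_\beta$ is an isomorphism.
The principal vertices are those of degree at least $L$, and the type of a
principal vertex of degree $d$ has number $\lfloor d/L\rfloor$.
So $\theta$ preserves types.
It also preserves the marking, which is visible in the degree of $u^b_\pi$ or
in the directions of its edges.
Each path in~(\ref{eq:paths}) has an end which is not in a slot.
The paths at such an end are found by leaving it along a non-pendant edge and
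continuing to the next principal vertex.
So $\theta$ permutes these paths.

Fix $b$, and define $\sigma$ by $\theta(s^b_i)=s^b_{\sigma(i)}$.
Write $\theta(u^b_\pi)=u^b_\rho$.
Exactly one path at $u^b_\pi$ ends in a vertex of type $(v,b,i)$, and so
$\theta(v^b_{\pi,i})=v^b_{\rho,i}$.
Following the other path at $v^b_{\pi,i}$ gives
$\theta(s^b_{\pi(i)})=s^b_{\rho(i)}$.
Thus $\rho=\sigma\pi$.
As $\pi$ and $\rho$ have the same parity, $\sigma$ is even.

In the same way, $\theta(t^b_{i,a})=t^b_{\sigma(i),a}$.
Delete the edges of the paths~(\ref{eq:paths}), and consider the components
meeting a given slot.
We see that $\theta$ restricts to an isomorphism of $k$-labeled graphs from
$F_{\alpha_b(i)}$ to $F_{\beta_b(\sigma(i))}$, each with new leaves attached
to its terminals.
The number of new leaves at the $a$th terminal is the same on both sides.
Unlabeled leaves at one vertex (with the same direction, in the oriented case)
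are interchangeable, so we may remove the new leaves and conclude that
$F_{\alpha_b(i)}\simeq F_{\beta_b(\sigma(i))}$.
Since the $F_i$ are pairwise non-isomorphic, $\alpha_b=\beta_b\sigma$.
Then $\alpha_b$ and $\beta_b$ have the same parity, and so they are equal.
Hence $\alpha=\beta$.

The graph $G_\alpha$ is connected, because $R$ is connected and every
component of each $F_i$ contains a terminal.
A cycle which does not lie in the graph glued to one slot contains one of the
paths~(\ref{eq:paths}), which proves (a).
The graph $R$ has a proper $2$-coloring in which the $t^b_{i,a}$ with $a\in A$
have the second color and all other principal vertices have the first, which
proves (b).
In the oriented case, the graph underlying $R$ is $R_0$.
This has the automorphisms~(\ref{eq:action}) for odd $\sigma$ as well, so the
graphs underlying the $G_\alpha$ are all isomorphic.
Finally, $R$ is acyclic, and no directed path in $R$ leads from a slot to
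another principal vertex.
So a directed cycle of $G_\alpha$ lies in some $F_i$, which proves (c).
\QED\medskip

\noindent{\bf 3. Orientations of a graph. }
The {\em quasi-symmetric $B$-polynomial}~\cite{AB} of an oriented graph $D$
with vertex set $V$ is
$$
B_D\ :=\ \sum_{\kappa:V\to\{1,2,\ldots\}}
y^{{\rm asc}(\kappa)}z^{{\rm des}(\kappa)}\prod_{v\in V}x_{\kappa(v)}.
$$
Here ${\rm asc}(\kappa)$ and ${\rm des}(\kappa)$ count the edges $u\to v$
with $\kappa(u)<\kappa(v)$ and with $\kappa(u)>\kappa(v)$, respectively.
The terms of highest total degree in $y$ and $z$ give the chromatic
quasi-symmetric function.
We regard $B_D$ as a power series in $x_1,x_2,\ldots$ over the field
${\mathbb Q}(y,z)$.
For a composition $\alpha=(\alpha_1,\ldots,\alpha_j)$, let $M_\alpha$ denote
the sum of the monomials $x_{i_1}^{\alpha_1}\cdots x_{i_j}^{\alpha_j}$ with
$i_1<\cdots<i_j$, as in~\cite{Gessel}.

An oriented graph is {\em alternating} if each vertex is a source or a sink.
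A rooted tree has a unique alternating orientation in which the root is a
source, and this makes it a $1$-labeled oriented graph.

\begin{prop}\label{prop:B}
For all large $r$, the invariant $B$ satisfies a local relation on the
alternating rooted trees with $r$ vertices.
\end{prop}

\noindent{\bf Proof. }
For such a tree $F$, let $w_F(i)$ be the sum of those terms of $B_F$ in which
the root has color $i$.
Define $w_C(i)$ in the same way for a context $C$.
Then
\begin{equation}\label{eq:glue}
B_{F\cdot C}\ =\ \sum_{i\geq 1} x_i^{-1}\, w_F(i)\, w_C(i).
\end{equation}
The ascents and descents of a coloring depend only upon the ordered partition
of the vertices into color classes.
Grouping colorings by this partition, we have
$$
w_F(i)\ =\ \sum_{(\alpha,e,\beta)} c_F(\alpha,e,\beta)\;
M_\alpha(x_1,\ldots,x_{i-1})\; x_i^{e}\; M_\beta(x_{i+1},x_{i+2},\ldots),
$$
where the coefficients $c_F(\alpha,e,\beta)\in{\mathbb Z}[y,z]$ do not depend
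upon $i$.
The sum is over the compositions $(\alpha,e,\beta)$ of $r$ with a
distinguished part $e$, and there are at most $r2^{r-1}$ of these.

Otter~\cite{Otter} shows that the number of rooted trees with $r$ vertices is
asymptotic to a positive constant times $r^{-3/2}(2.955\ldots)^r$.
For large $r$ this exceeds $r2^{r-1}$, and so the vectors $c_F$ are linearly
dependent over ${\mathbb Q}(y,z)$.
By~(\ref{eq:glue}), any such dependence is a local relation.
\QED

\begin{thm}\label{thm:B}
For all $m$ and $g$, there is a connected bipartite graph of girth at least
$g$ having $2^m$ pairwise non-isomorphic acyclic orientations with the same
quasi-symmetric $B$-polynomial.

There are also $2^m$ pairwise non-isomorphic connected alternating oriented
graphs of girth at least $g$ with the same quasi-symmetric $B$-polynomial.
\end{thm}

\noindent{\bf Proof. }
The first statement follows from Theorem~\ref{thm:main} and
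Proposition~\ref{prop:B}.
For the second, build the undirected graph $R$ and the pairwise
non-isomorphic graphs $G_\alpha$ of Section 2 from the underlying rooted
trees, with $A=\emptyset$.
Direct every edge away from the side of the bipartition which contains $o$.
This side contains all the slots, so each tree receives its alternating
orientation.
The automorphisms~(\ref{eq:action}) fix $o$ and hence preserve the
orientation.
Proposition~\ref{prop:switch} now applies to each block as before.
\QED

The first statement answers Question 10.7(i) of~\cite{AB}.
The second shows that $B$ does not distinguish hypergraphs, which Awan and
Bernardi identify with alternating digraphs.\bigskip

\noindent{\bf 4. Homomorphisms into a class of graphs. }
A {\em target} is a graph $H$ which may be infinite and may have loops.
With one variable $x_h$ for each vertex $h$ of $H$, set
$$
X_H(G)\ :=\ \sum_{\varphi:G\to H}\ \prod_{v\in V(G)} x_{\varphi(v)},
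$$
the sum over all homomorphisms.
When $H$ is the infinite complete graph, this is the chromatic symmetric
function.
When $H$ is finite, it specializes to $\hom(G,H)$.
For a class $\CC$ of targets, let $X_\CC(G):=(X_H(G))_{H\in\CC}$, which lies
in a vector space over ${\mathbb Q}$.
The class $\CC$ is {\em hereditary} if it is closed under taking induced
subgraphs.

Let $h_1,\ldots,h_k$ be vertices of some $H\in\CC$, not necessarily distinct.
Their {\em pattern} is the graph on $[k]$ in which distinct $a$ and $b$ are
adjacent when $h_ah_b$ is an edge or a loop of $H$.
Regard graphs on $[k]$ as $k$-labeled graphs, ordered by inclusion of their
edge sets.
A homomorphism from a context $C$ to $H$ is a homomorphism from $F\cdot C$
exactly when the images of the numbered vertices have a pattern containing
$F$.
So graphs $F_1,\ldots,F_N$ on $[k]$ satisfy~(\ref{eq:relation}) for
$f=X_\CC$ whenever
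\begin{equation}\label{eq:patterns}
\sum_{i\,:\,F_i\subseteq\Gamma} c_i\ =\ 0
\qquad\mbox{for every pattern $\Gamma$ of $\CC$ on $[k]$}.
\end{equation}

\begin{thm}\label{thm:hom}
The following are equivalent for a class $\CC$ of targets.
\begin{enumerate}
\item[(a)] The invariant $X_\CC$ is complete.
\item[(b)] The invariant $X_\CC$ satisfies no local relation.
\item[(c)] Ignoring loops, every graph is an induced subgraph of a member of
$\CC$.
\end{enumerate}
If $\CC$ is a hereditary class of finite targets, then these hold if and only
if the numbers $\hom(G,H)$ for $H\in\CC$ form a complete invariant of $G$.
\end{thm}

\noindent{\bf Proof. }
Theorem~\ref{thm:main} shows that (a) implies (b).

Suppose that (c) fails for a graph $J$.
Attach a leaf to each vertex of $J$, and number the vertices of the resulting
graph $\Gamma_0$ by $[k]$.
We may assume that $J$ has at least two vertices, so that $\Gamma_0$ is not a
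complete graph.
The leaf at a vertex of $J$ is adjacent to no other vertex of $J$.
Hence a tuple with pattern $\Gamma_0$ would have distinct entries at the
vertices of $J$, and these would induce a copy of $J$.
Thus $\Gamma_0$ is not a pattern.
Give each graph $F\supseteq\Gamma_0$ on $[k]$ the coefficient
$(-1)^{|E(F)|}$.
The sum of these coefficients over $\Gamma_0\subseteq F\subseteq\Gamma$
vanishes unless $\Gamma=\Gamma_0$, so~(\ref{eq:patterns}) holds.
Hence (b) implies (c).

Assume (c), and let $X_\CC(G)=X_\CC(G')$.
Choose $H\in\CC$ and a set $S$ of its vertices inducing $G$.
The monomial $\prod_{h\in S}x_h$ occurs in $X_H(G)$, and hence in $X_H(G')$.
So $G'$ is isomorphic to a spanning subgraph of $G$.
By symmetry $G\simeq G'$, which proves (a).

Finally, let $\CC$ be a hereditary class of finite targets.
If the numbers $\hom(G,H)$ are complete, then so is $X_\CC$.
Conversely, assume (c), and suppose that these numbers agree for $G$ and
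$G'$.
By inclusion-exclusion over the subsets of $S$, the graphs $G$ and $G'$ have
equally many homomorphisms to $H$ whose image has vertex set $S$.
So $G'$ has at least as many vertices as $G$, and by symmetry exactly as
many.
These homomorphisms are then bijections, and we conclude as before.
\QED

\begin{ex}
There are non-isomorphic connected graphs with the same number of
homomorphisms into every perfect graph.
The same is true for claw-free graphs, and for any finite union of proper
hereditary classes of graphs, as such a union omits the disjoint union of
graphs omitted by each class.
\end{ex}

A set $U$ of vertices of $H$ is {\em shattered} if each of its subsets is the
intersection of $U$ with the neighborhood of some vertex.
A class $\CC$ has {\em unbounded VC-dimension} if its members have
arbitrarily large finite shattered sets.
Bousquet {\em et al.}~\cite{BLLPT} show that a hereditary class of graphs of
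unbounded VC-dimension contains all bipartite graphs, or all their
complements, or all split graphs.
(They use closed neighborhoods.
This makes no difference, since a subset of a much larger shattered set is
shattered by vertices outside of that subset.)

\begin{thm}\label{thm:VC}
Let $\CC$ be a class of targets without loops.
Then $X_\CC$ distinguishes non-isomorphic bipartite graphs if and only if
$\CC$ has unbounded VC-dimension.
If $\CC$ is a hereditary class of finite graphs, then the same holds for the
numbers $\hom(G,H)$ with $H\in\CC$.
\end{thm}

\noindent{\bf Proof. }
Suppose that no set of size $d\geq 1$ is shattered.
Let $K$ be the complete bipartite graph between the elements of $[d]$ and the
subsets of $[d]$, and let $\Gamma_0\subsetneq K$ be the membership graph.
Number their vertices by $[k]$.
No pattern $\Gamma$ satisfies $\Gamma\cap K=\Gamma_0$, for the entries indexed
by the elements of $[d]$ would then be distinct and would form a shattered
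set.
So~(\ref{eq:patterns}) holds for the graphs $F$ with
$\Gamma_0\subseteq F\subseteq K$ and the coefficients $(-1)^{|E(F)|}$.
Theorem~\ref{thm:main}(b) gives non-isomorphic bipartite graphs with the same
$X_\CC$.

Now suppose that $\CC$ has unbounded VC-dimension.
Apply the result of~\cite{BLLPT} to the finite induced subgraphs of its
members.
We obtain $p,q\in\{0,1\}$ with the following property.
Let $U$ and $W$ be disjoint finite sets, and put $w_{ab}=p$ for pairs within
$U$ and $w_{ab}=q$ for pairs within $W$.
Then every choice of $w_{ab}\in\{0,1\}$ for the pairs between $U$ and $W$
gives the adjacency matrix of an induced subgraph of a member of $\CC$.

Let $G$ and $G'$ be bipartite with $X_\CC(G)=X_\CC(G')$.
Some $X_H(G)$ is nonzero, so they have the same number of vertices.
Let $U$ and $W$ be the sides of $G$, and treat the $w_{ab}$ between $U$ and
$W$ as indeterminates.
For $J=G$ or $G'$, set
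$$
\Phi_J\ :=\ \sum_{\varphi}\ \prod_{uv\in E(J)} w_{\varphi(u)\varphi(v)},
$$
the sum over all bijections $\varphi:V(J)\to U\cup W$.
This polynomial is multilinear, and its value at each $0,1$ point is the
coefficient of a square-free monomial in some $X_H(J)$.
Hence $\Phi_G=\Phi_{G'}$.
The monomial $\prod_{uv\in E(G)}w_{uv}$ occurs in $\Phi_G$, and so it occurs
in $\Phi_{G'}$.
Thus $G$ is isomorphic to a spanning subgraph of $G'$, and by symmetry
$G\simeq G'$.

For a hereditary class of finite graphs, the numbers $\hom(G,H)$ determine the
numbers of vertex-surjective homomorphisms, as in Theorem~\ref{thm:hom}.
Every bipartite graph is a spanning subgraph of a member of $\CC$, so they
determine the number of vertices of $G$, and then the square-free
coefficients used above.
\QED\medskip

\noindent{\bf 5. Graph polynomials. }
When there are few patterns, large girth does not help to distinguish
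graphs.

\begin{prop}\label{prop:few}
Suppose that $\CC$ has at most $k^{O(k)}$ patterns on $[k]$.
For all $m$ and $g$, there are $2^m$ pairwise non-isomorphic connected
bipartite graphs of girth at least $g$ with the same $X_\CC$.
\end{prop}

\noindent{\bf Proof. }
By the deletion argument of Erd\H{o}s~\cite{Erdos}, there is an
$\varepsilon>0$ such that, for all large $k$, some graph on $[k]$ has girth at
least $g$ and at least $2k^{1+\varepsilon}$ edges.
It has a spanning bipartite subgraph $K$ with at least half of these edges.
For large $k$, the number of graphs $F\subseteq K$ exceeds the number of
patterns.
So the linear system~(\ref{eq:patterns}) for these graphs has a nonzero
solution, and Theorem~\ref{thm:main} applies.
\QED

The $r$th {\em Kneser chromatic function} is $X_H$, where the vertices of $H$
are the $r$-element sets of positive integers and disjoint sets are adjacent.
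Miezaki {\em et al.}~\cite{MMNST} show that these functions, for all $r$
together, form a complete invariant, and Nishimura~\cite{Nishimura} shows that
$r=2$ suffices for trees.
A sequence $H_1,H_2,\ldots$ of finite targets is {\em strongly
polynomial}~\cite{dlHJ,GNO} if, for each graph $G$, the number $\hom(G,H_n)$ is
a polynomial in $n$ for all $n\geq 1$.
Finally, many graph polynomials are definable in counting monadic
second-order logic.
For any such polynomial $f$, the Finite Rank Theorem~\cite{GKM,KM} states that
the matrix $(f(F\cdot C))$, indexed by graphs with one numbered vertex, has
finite rank over the field of rational functions.

\begin{cor}\label{cor:poly}
Let $f$ be one of the following invariants.
\begin{enumerate}
\item[(a)] The list of the first $r$ Kneser chromatic functions, for a fixed
$r$.
\item[(b)] The polynomial $\hom(G,H_n)$ of a strongly polynomial sequence.
\item[(c)] A graph polynomial definable in counting monadic second-order
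logic.
\end{enumerate}
For all $m$ and $g$, there are $2^m$ pairwise non-isomorphic connected
bipartite graphs of girth at least $g$ on which $f$ is constant.
\end{cor}

\noindent{\bf Proof. }
In case (a), every pattern on $[k]$ is the pattern of $k$ subsets of $[rk]$
of size at most $r$.
There are $k^{O(k)}$ such tuples, so Proposition~\ref{prop:few} applies.

In case (b), the number of vertices of $H_n$ is a polynomial in $n$, say of
degree at most $d$.
The number of $k$-tuples in $H_n$ with pattern $\Gamma$ is
$$
\sum_{F\supseteq\Gamma}(-1)^{|E(F)|-|E(\Gamma)|}\hom(F,H_n).
$$
This is a polynomial in $n$, and its degree is at most $dk$, since its values
lie between $0$ and $|V(H_n)|^k$.
If it is not zero, then it is nonzero at some $n\leq dk+1$.
So the number of patterns is at most
$\sum_{n\leq dk+1}|V(H_n)|^k=k^{O(k)}$, and Proposition~\ref{prop:few} applies
again.

In case (c), there are infinitely many rooted trees, so finitely many of
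their rows in the matrix $(f(F\cdot C))$ are dependent.
This is a local relation on trees with one terminal, and we apply
Theorem~\ref{thm:main}.
\QED

\begin{rem}
The graphs we construct are very large, and they always contain cycles.
This cannot be avoided in Theorem~\ref{thm:main}, since the second Kneser
chromatic function satisfies a local relation and yet distinguishes trees.
In particular, we do not decide whether $B$ distinguishes the orientations of
a tree~\cite[Question 10.7(ii)]{AB}, nor the corresponding questions for the
chromatic symmetric and quasi-symmetric functions~\cite{Stanley,ADM}.
Theorem~\ref{thm:B} does show that ``tree'' cannot be weakened to
``connected bipartite graph of large girth'' in the questions about
orientations.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACSZ}
J.~Aliste-Prieto, L.~Crew, S.~Spirkl, and J.~Zamora,
{\em A vertex-weighted Tutte symmetric function, and constructing graphs with
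equal chromatic symmetric function}, Electron. J. Combin. 28 (2021).

\bibitem{AKW}
A.~Atserias, P.~G. Kolaitis, and W.-L. Wu,
{\em On the expressive power of homomorphism counts}, Proc. LICS 2021.

\bibitem{ADM}
J.-C. Aval, K.~Djenabou, and P.~R.~W. McNamara,
{\em Quasisymmetric functions distinguishing trees},
Algebr. Comb. 6 (2023), 595--614.

\bibitem{AB}
J.~Awan and O.~Bernardi,
{\em Tutte polynomials for directed graphs},
J. Combin. Theory Ser. B 140 (2020), 192--247; arXiv:1610.01839.

\bibitem{BLLPT}
N.~Bousquet, A.~Lagoutte, Z.~Li, A.~Parreau, and S.~Thomass\'e,
{\em Identifying codes in hereditary classes of graphs and VC-dimension},
SIAM J. Discrete Math. 29 (2015), 2047--2064.

\bibitem{BSST}
R.~L. Brooks, C.~A.~B. Smith, A.~H. Stone, and W.~T. Tutte,
{\em The dissection of rectangles into squares},
Duke Math. J. 7 (1940), 312--340.

\bibitem{CFI}
J.-Y. Cai, M.~F\"urer, and N.~Immerman,
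{\em An optimal lower bound on the number of variables for graph
identification}, Combinatorica 12 (1992), 389--410.

\bibitem{CV}
S.~Chaudhuri and M.~Y. Vardi,
{\em Optimization of real conjunctive queries}, Proc. PODS 1993, 59--70.

\bibitem{DGLRS}
J.~Draisma, D.~Gijswijt, L.~Lov\'asz, G.~Regts, and A.~Schrijver,
{\em Characterizing partition functions of the vertex model},
J. Algebra 350 (2012), 197--206.

\bibitem{Dvorak}
Z.~Dvo\v{r}\'ak,
{\em On recognizing graphs by numbers of homomorphisms},
J. Graph Theory 64 (2010), 330--342.

\bibitem{Ellzey}
B.~Ellzey,
{\em A directed graph generalization of chromatic quasisymmetric functions},
preprint, 2017.

\bibitem{Erdos}
P.~Erd\H{o}s,
{\em Graph theory and probability}, Canad. J. Math. 11 (1959), 34--38.

\bibitem{Frucht}
R.~Frucht,
{\em Herstellung von Graphen mit vorgegebener abstrakter Gruppe},
Compositio Math. 6 (1939), 239--250.

\bibitem{GGN}
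D.~Garijo, A.~Goodall, and J.~Ne\v{s}et\v{r}il,
{\em Distinguishing graphs by their left and right homomorphism profiles},
European J. Combin. 32 (2011), 1025--1053.

\bibitem{Gessel}
I.~M. Gessel,
{\em Multipartite $P$-partitions and inner products of skew Schur functions},
Contemp. Math. 34 (1984), 289--317.

\bibitem{GKM}
B.~Godlin, T.~Kotek, and J.~A. Makowsky,
{\em Evaluations of graph polynomials}, Proc. WG 2008, 183--194.

\bibitem{GNO}
A.~Goodall, J.~Ne\v{s}et\v{r}il, and P.~Ossona de Mendez,
{\em Strongly polynomial sequences as interpretations},
J. Appl. Log. 18 (2016), 129--149.

\bibitem{dlHJ}
P.~de la Harpe and F.~Jaeger,
{\em Chromatic invariants for finite graphs: theme and polynomial
variations}, Linear Algebra Appl. 226--228 (1995), 687--722.

\bibitem{HT}
T.~Hasebe and S.~Tsujie,
{\em Order quasisymmetric functions distinguish rooted trees},
J. Algebraic Combin. 46 (2017), 499--515.

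\bibitem{KM}
T.~Kotek and J.~A. Makowsky,
{\em Connection matrices and the definability of graph parameters},
Log. Methods Comput. Sci. 10 (2014).

\bibitem{Lovasz}
L.~Lov\'asz,
{\em Operations with structures},
Acta Math. Acad. Sci. Hungar. 18 (1967), 321--328.

\bibitem{MMNST}
T.~Miezaki, A.~Munemasa, Y.~Nishimura, T.~Sakuma, and S.~Tsujie,
{\em Universal graph series, chromatic functions, and their index theory},
preprint, 2024.

\bibitem{NS}
N.~Narayanan and S.~S. Sawant,
{\em On distinguishing digraphs by its quasisymmetric $B$-polynomial},
arXiv:2211.07409.

\bibitem{Nishimura}
Y.~Nishimura,
{\em The Kneser chromatic function distinguishes trees}, preprint, 2024.

\bibitem{OS}
R.~Orellana and G.~Scott,
{\em Graphs with equal chromatic symmetric functions},
Discrete Math. 320 (2014), 1--14.

\bibitem{Otter}
R.~Otter,
{\em The number of trees}, Ann. of Math. 49 (1948), 583--599.

\bibitem{SW}
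J.~Shareshian and M.~L. Wachs,
{\em Chromatic quasisymmetric functions}, Adv. Math. 295 (2016), 497--551.

\bibitem{Stanley}
R.~P. Stanley,
{\em A symmetric function generalization of the chromatic polynomial of a
graph}, Adv. Math. 111 (1995), 166--194.

\bibitem{Tutte}
W.~T. Tutte,
{\em Codichromatic graphs}, J. Combin. Theory Ser. B 16 (1974), 168--174.

\end{thebibliography}

\end{document}
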